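\documentclass[onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\teq}{\tau_{\rm eq}}

\begin{document}
\title{A single slow mode and the self-divergence of equilibration times near the phase boundary of the 3D kinetic Ising model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the distribution of the equilibration time near the first-order line of the three-dimensional kinetic Ising model, with full proofs. At a fixed, sufficiently low temperature and in fields $0\le H\ll(\ln L)^{-1/2}$, every trap of the free energy landscape is shallower than the metastable phase by a surface-order amount. The time needed to settle in the phase favored by the field then has relative variance $2/p-1$, where $p$ is the probability of falling into the opposite phase. For random initial states the relative variance tends to $3$ at $H=0^+$. Along suitable fields $H_L\to0$ it diverges, as fast as $\exp[(\ln L)^{1/2-o(1)}]$. Self-divergence, so far inferred from simulations of finite systems, therefore does occur as $L\to\infty$. The variant measured with $|m|$ at exactly zero field remains open.
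\end{abstract}
\maketitle

\section{Introduction}

How long a system takes to order after a quench, and how reproducible that time is, are basic questions at any phase boundary. Near a critical point they are addressed by dynamic scaling. On a first-order line the answers depend on the traps of the free energy landscape and on the chance of falling into them, and much less is known.

Li \emph{et al.}~\cite{Li} simulated the 3D Ising model from random initial states. They found that the mean equilibration time grows faster with the size $L$ on the first-order line than at the critical point. Guo \emph{et al.}~\cite{Guo} then measured its relative variance. At $T=4.2$ they saw it increase with $L$, both at $H=0$ and at $H=10^{-5}$, and named this self-divergence. They traced it to a free energy well at zero magnetization and proposed it as a hallmark of first-order transitions. Long-lived interface states had been seen after quenches before~\cite{Lipowski,SKR}. Data at finite sizes, however, cannot distinguish unbounded growth from a crossover to a plateau.

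Rigorous work on metastability mostly starts from the metastable phase. In three dimensions its decay is understood as $T\to0$ in a fixed volume~\cite{BC}. At fixed low $T$, the logarithm of the decay time is known to be of order $H^{-2}$~\cite{Schonmann}. An exponential law at fixed $T$ and $H\to0$ has been proved in two dimensions, for initial states attracted to the metastable phase~\cite{GMV}.

More recent work concerns ordering itself. Rapid relaxation within a phase is known from polarized states~\cite{GSi}. From strongly biased random states it is known in two dimensions, and in three dimensions only under an unproved mixing hypothesis~\cite{GSly}. Smaller biases can be treated on random graphs~\cite{PS,LS}. To our knowledge, no result determines the fluctuations of the equilibration time from an unbiased random state in three dimensions.

Does the relative variance really diverge, then, and what controls it? We answer both questions at low temperature, for the time needed to settle in the phase favored by the field. The proof has two ingredients. First, the dynamics has only one slow mode, which fixes the relative variance at $2/p-1$. Second, the probability $p$ of ordering against the field falls from $1/2$ to nearly zero within a field window that shrinks with $L$. Neither step requires a description of the coarsening process.

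Section II sets up the model and the tools. Section III bounds the depth of all traps. Section IV derives the law of the equilibration time and proves self-divergence. Section V compares the results with Ref.~\cite{Guo} and states their limits.

\section{Model and method}

The lattice $\Lambda$ is a periodic cube of $N=L^3$ sites, and $J=k_{\rm B}=1$. A configuration is specified by its set $S$ of up spins, and $m$ is its magnetization per spin. Let $\partial S$ be the set of bonds with exactly one end in $S$. The Gibbs measure is
\begin{equation}
\pi(S)\propto e^{-bU(S)},\qquad U(S)=|\partial S|-H|S|,\qquad b=2/T .
\end{equation}
We use the random-site Metropolis rule in continuous time, measured in sweeps. The spin $s_x$ flips at rate
\begin{equation}
c_x(S)=\min\{1,e^{-bs_x(\Sigma_x+H)}\},
\end{equation}
where $\Sigma_x$ is the sum of the neighboring spins. Write $S^x$ for the flipped configuration and $\mathcal L$ for the generator. The Dirichlet form is
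\begin{equation}
\DD(f)=\tfrac12\sum_{S,x}\min\{\pi(S),\pi(S^x)\}\,[f(S^x)-f(S)]^2 .
\end{equation}

Fix $K\ge20$; the choice $K=20$ suffices for the main results. The temperature is fixed and lies below a sufficiently small $T_0(K)>0$. We let $L\to\infty$ with
\begin{equation}
H\ge0,\qquad H\sqrt{\ln L}\to0 . \label{range}
\end{equation}
The scales of the problem are
\begin{equation}
\ell=\min\{1/H,\,L/K\},\quad \eta=e^{-\delta b\ell^2/32},\quad t_1=\eta^7e^{32b\ell^2},\quad t_0=\eta t_1,
\end{equation}
with $\delta=10^{-4}$. By (\ref{range}), $n_0:=\lceil\ln N\rceil=o(\ell^2)$, so $\eta$ is smaller than any power of $1/N$. Unless stated otherwise, $C$ denotes constants that depend only on $K$.

As in Ref.~\cite{Li}, let $\mu$ and $\sigma$ be the equilibrium mean and standard deviation of $|m|$. We define
\begin{equation}
\teq=\inf\{t:\ m(t)>\mu-\sigma,\ \text{and } m>0 \text{ throughout }[t,t+t_1]\}. \label{teq}
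\end{equation}
This is the time at which $m$ reaches the equilibrium window of the plus phase, which is the stable phase for $H>0$. The second condition discards transient entries. At $H=0$ the definition describes the limit $H=0^+$.

Identify each bond with its dual plaquette, and call two plaquettes connected if they share a vertex. The components of $\partial S$ are the \emph{contours}. A contour is \emph{small} if it has fewer than $n_0$ plaquettes, and \emph{large} otherwise. A small contour $\gamma$ encloses a set ${\rm int}\,\gamma$. Flipping the interiors of all small contours gives the \emph{domain pattern} $X$, which has only large contours. Thus
\begin{equation}
S=X\triangle W,\qquad |\partial S|=|\partial X|+|\partial W|,
\end{equation}
where $W$ is the symmetric difference of those interiors. The two pure phases are $\pi_-=\pi(\cdot\,|X=\emptyset)$ and $\pi_+=\pi(\cdot\,|X=\Lambda)$.

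An \emph{inner} bond of a cube has both ends in it. A set of sites is \emph{$*$-connected} if the union of its closed unit cubes is connected. We use four standard facts.

(T1) \emph{Isoperimetry}~\cite{BL}. If $A$ lies in a cube of side less than $L$, or if $|A|\le N/12$, then $|\partial A|\ge6|A|^{2/3}$. If $A$ fills at most half of a cube, then at least $|A|^{2/3}$ inner bonds of the cube belong to $\partial A$.

(T2) \emph{Counting}. At most $C^n$ contours of size $n$ contain a given vertex or enclose a given site. Since $N\le e^{n_0}$, for $n\ge n_0$ there are at most $C^n$ sets of at most $n$ plaquettes with no more than one small component. If $\partial B$ is connected, each component of $\partial(X\cap B)$ that avoids $\partial B$ is a contour of $X$, and so is large. Hence there are at most $C^n$ pairs $(B,X\cap B)$ with $|\partial B|+|\partial(X\cap B)|\le n$.

(T3) \emph{Ordering}. If $D$ lies in a cube of side less than $L$, each lexicographic initial segment $D'$ of $D$ has $|\partial D'|\le|\partial D|$. Indeed, on every lattice line $D'$ is the intersection of $D$ with a half-line.

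(T4) \emph{Paths}. Let $D$ be an ordered list of distinct sites. Suppose that for every $S\in G$, flipping these sites in order never raises $U$ above $U(S)+h$. Then
\begin{equation}
\sum_{S\in G}\pi(S)[f(S\triangle D)-f(S)]^2\le2Ne^{bh}\DD(f).
\end{equation}
This follows from the Cauchy--Schwarz inequality, because each step of the path determines $S$.

\section{The free energy landscape and its single slow mode near the phase boundary}

We first show that the small contours equilibrate quickly when the domain pattern is held fixed. The auxiliary birth and death process used here follows Refs.~\cite{FFG,Chen}.

\medskip\noindent\textbf{Lemma 1.} \emph{For every pattern $X$, site $x$ and function $f$,}
\begin{gather}
\pi(x\in W|X)\le e^{-b},\qquad \pi(|W|\ge N/3\,|X)\le e^{-N/(4\sqrt{n_0})}, \label{small}\\
\sum_X\pi(X)\Var(f|X)\le e^{o(\ell^2)}\DD(f). \label{fibre}
\end{gather}

\noindent\emph{Proof.} By (T1), a small contour encloses $v_\gamma\le\sqrt{n_0}\,|\gamma|$ sites, so $Hv_\gamma\le|\gamma|/2$. Erasing it preserves $X$ and lowers $U$ by at least $|\gamma|/2$. Given $X$, any prescribed small contours are therefore all present with probability at most $\prod e^{-b|\gamma|/2}$. For large $b$, (T2) gives
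\begin{equation}
\sum_\gamma e^{(1-b/2)|\gamma|}\le e^{-b}, \label{peierls}
\end{equation}
where $\gamma$ contains a given vertex or encloses a given site. This proves the first bound in (\ref{small}). For the second, put $u=n_0^{-1/2}$ and expand $\prod_\gamma[1+(e^{uv_\gamma}-1)]$ over the contours present. This gives
\[
\pi(e^{u|W|}|X)\le\exp\Big(\sum_\gamma e^{-b|\gamma|/2}\,uv_\gamma e^{|\gamma|}\Big)\le \exp(uNe^{-b}),
\]
and Markov's inequality applies.

Now let each small contour die at rate one. Let a small contour $\gamma'$ that touches no present contour be born at rate $\pi(S\triangle{\rm int}\,\gamma')/\pi(S)\le e^{-b|\gamma'|/2}$. This process is reversible for $\pi(\cdot|X)$. Define the distance between two states as the total size of the contours present in only one of them.

Couple two copies that differ by one contour $\gamma$. The death of $\gamma$ removes the distance $|\gamma|$ at rate one. Contours touching $\gamma$ can be born in only one copy, and by (\ref{peierls}) they add distance at rate at most $4|\gamma|e^{-b}$. For any other $\gamma'$, the two birth rates differ by at most
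\[
2bH\,|{\rm int}\,\gamma\cap{\rm int}\,\gamma'|\,e^{-b|\gamma'|/2}.
\]
These births add distance at rate at most $2bHv_\gamma e^{-b}$. The total drift is at most $-|\gamma|/2$. By path coupling, a contraction at rate $1/2$ implies a spectral gap of at least $1/2$~\cite{LP}. The left side of (\ref{fibre}) is thus at most
\[
2\sum_\gamma\sum_{S:\,\gamma\text{ present}}\pi(S)[f(S\triangle{\rm int}\,\gamma)-f(S)]^2 .
\]
By (T3), erasing $\gamma$ site by site raises $U$ by at most $2n_0$. There are at most $C^{n_0}$ small contours, so (T4) gives (\ref{fibre}). $\square$

\medskip
We turn to the domain patterns. When $H=1/\ell$, a cubic droplet of side $x$ costs
\begin{equation}
\phi(x)=6x^2-x^3/\ell .
\end{equation}
This increases up to $\phi(4\ell)=32\ell^2$ and decreases afterwards. The next lemma shows that every nonuniform pattern can lower its energy across a strictly smaller barrier. A \emph{move} is an ordered list $D$ of distinct sites together with a number $g$, its gain.

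\medskip\noindent\textbf{Lemma 2.} \emph{Each pattern $X\ne\emptyset,\Lambda$ can be assigned a move such that:}

(a) \emph{flipping $D$ in order never raises $U$ above $U(X)+(32-\delta/2)\ell^2$;}

(b) \emph{$U(X\triangle D)\le U(X)-g$, with $n_0/4\le g\le\ell^2$ and $H|D|\le Cg$;}

(c) \emph{for every $g$, at most $e^{Cg}$ distinct moves of gain at most $g$ are used.}

\medskip\noindent\emph{Proof.} Let $Q$ denote cubes of side $r=\lfloor\ell\rfloor$. There are four cases. In the first three we set $g=\delta\ell^2/3$, and the bound $H|D|\le Cg$ is immediate.

\emph{Case 1: some $Q$ has $|\partial(X\cap Q)|\ge14\ell^2$.} Let $B$ run through the lexicographic initial segments of $Q$, and remove $D=X\cap B$ from $X$. Since $|\partial B|\le6\ell^2$,
\[
U(X\setminus B)-U(X)\le2|\partial B|-|\partial D|+H|Q|\le13\ell^2-|\partial D| .
\]
Stop as soon as $|\partial D|\ge14\ell^2$. This gives (a) and (b). At that moment $|\partial D|\le14\ell^2+6$, so (T2) gives (c).

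In Cases 2 and 3 we assume that Case 1 fails, and that some $Q$ has at least $\delta\ell^2$ inner bonds in $\partial X$.

\emph{Case 2: $\ell=L/K$.} We copy the cheapest layer through the whole lattice. At least $\delta\ell^2/3$ bonds of $\partial X$ point in one direction, say the vertical one. Let $X_z$ be the horizontal layers of $X$, and let $a_z$ be the in-plane perimeter of $X_z$ minus $H|X_z|$. Then
\[
U(X)=\sum_za_z+\sum_z|X_z\triangle X_{z+1}| .
\]
Label the layers so that $a_0$ is minimal, and replace $X_1,\dots,X_{L-1}$ in turn by $X_0$. Replacing layer $z$ changes $U$ by
\[
a_0-a_z+|X_0\triangle X_{z+1}|-|X_0\triangle X_z|-|X_z\triangle X_{z+1}|\le0 .
\]
The final energy is $La_0\le U(X)-\delta\ell^2/3$, which is (b).

Each layer is replaced row by row. Assign every site of the layer, and every bond meeting it, to an adjacent row. The change in $U$ then splits into $L$ row contributions with a nonpositive sum. Start just after the row at which their partial sum is largest, and proceed cyclically. All partial sums are then nonpositive. The actual energies differ from them by $O(L)$, which gives (a). Since Case 1 fails, $|\partial X|\le C\ell^2$, and (T2) gives (c).

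\emph{Case 3: $\ell=1/H<L/K$.} We nucleate a droplet on the existing interface. Let $B$ be a cube concentric with $Q$, of side between $12\ell$ and $12\ell+2$. Grow $B$ from its center, face by face and row by row. An intermediate set $B'$ of volume $x^3$ has $U(B')\le\phi(x)+O(\ell)$. We flip the sites of $B\setminus X$ in this order. Submodularity of the perimeter, a standard tool in nucleation problems~\cite{CM}, gives
\begin{equation}
U(X\cup B')-U(X)\le U(B')-U(A),\qquad A=X\cap B' . \label{submod}
\end{equation}
Put $y=\min\{x,(|\partial A|/6)^{1/2}\}$. By (T1), $|A|\le y^3$, so $U(A)\ge\phi(y)$. The right side of (\ref{submod}) is therefore at most $\phi(x)-\phi(y)+O(\ell)$.

If $x\le2\ell$, then $\phi(x)-\phi(y)\le16\ell^2$. If $y\ge4\ell$, then $\phi(x)-\phi(y)\le0$. In the remaining case $B'\supset Q$, so $\ell\sqrt{\delta/6}\le y<4\ell$ and $\phi(y)\ge0.9\,\delta\ell^2$. This proves (a).

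For (b), take $B'=B$ and sum over the rows $w$ of $B$ in all three directions. If $n_w$ bonds of $\partial A$ lie on the line of $w$, then
\[
U(A)-U(B)=\sum_we_w,\qquad e_w=n_w-2+\frac{|w\setminus A|}{3\ell}.
\]
A row that misses $A$ has $e_w\ge2$, and every other row has $e_w\ge0$. Suppose that $w$ carries $j\ge1$ inner bonds of $Q$ belonging to $\partial X$. If $n_w\ge4$, then $e_w\ge n_w/2\ge j/2$. If $n_w=2$, then $A\cap w$ is an interval that ends in $Q$. It misses at least $5\ell$ sites of $w$, so again $e_w\ge j/2$. Hence $U(A)-U(B)\ge\delta\ell^2/2$, which gives (b). Since Case 1 fails, $|\partial(X\cap B)|\le C\ell^2$, and (T2) gives (c).

\emph{Case 4: every $Q$ has fewer than $\delta\ell^2$ inner bonds in $\partial X$.} We cut a piece off a thin contour. Fix a contour $\gamma$ of $X$. In each $Q$, the inner bonds of $\gamma$ separate a subset $I_Q$ from its complement. By (T1) we may choose $|I_Q|\le10^{-6}\ell^3$. For cubes differing by a unit shift, these sets are too small to be complementary on the overlap, so they agree there. They therefore define a set $I$ with $\partial I=\gamma$ and $|I|\le N/12$. Both $I$ and $I^c$ are $*$-connected, because $\gamma$ is connected.

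For $D\subset I$ put
\[
\Gamma(D)=|\partial I|-|\partial(I\setminus D)|=|\partial D\cap\gamma|-|\partial D\setminus\gamma| .
\]
Starting from $D=\emptyset$, we enlarge $D$, keeping it $*$-connected with $\Gamma(D)\ge|\partial D|/2$, until $\Gamma(D)\ge n_0$.

While $\Gamma(D)<n_0$ we have $D\neq I$. Choose $x\in I\setminus D$ that is $*$-adjacent to $D$, or any $x\in I$ if $D$ is empty. Let $A_k$ be the set reached from $x$ by at most $k$ nearest-neighbor steps in $I\setminus D$. Let $q_k$ count the bonds from $A_k$ to the rest of $I\setminus D$.

We use a density argument of De Giorgi type. Suppose that $q_k>|\partial A_k|/4$ for all $k\le r/3$. Then (T1) gives
\[
|A_{k+1}|-|A_k|\ge q_k/6\ge|A_k|^{2/3}/4 ,
\]
so $|A_k|\ge(1+k/15)^3$. At $k=\lfloor r/3\rfloor$ this exceeds $10^{-6}\ell^3$, a contradiction. Hence $q_k\le|\partial A_k|/4$ for some $k\le r/3$. Adding this $A_k$ to $D$ raises $\Gamma$ by $|\partial A_k|-2q_k\ge|\partial A_k|/2$, and raises $|\partial D|$ by at most $|\partial A_k|$. The required properties are preserved.

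Before the last step $|\partial D|<2n_0$, so $|D|\le n_0^{3/2}$. The last piece adds at most $\delta\ell^2$ bonds of $\gamma$. The final $D$ thus lies in a cube of side $L/2$, and $n_0\le\Gamma(D)\le2\delta\ell^2$.

Now replace $D$ by the complement of the $*$-component of $D^c$ that contains $I^c$. The new set lies in $I$ and in the same cube. Its boundary is a subset of the old one and retains all of the old plaquettes in $\gamma$. Therefore
\[
\Gamma(D)\ge|\partial D|/2,\qquad n_0\le|\partial D|\le4\delta\ell^2 .
\]
Moreover $D$ and $D^c$ are both $*$-connected, so $\partial D$ is connected, by the unicoherence of $\mathbb R^3$.

By (T1), $H|D|\le|\partial D|/4$. Hence $U(X\triangle D)-U(X)\le-\Gamma(D)+H|D|\le-|\partial D|/4$, and (b) holds with $g=|\partial D|/4$. Lexicographic order gives (a) by (T3), and (T2) gives (c). $\square$

\medskip
The two lemmas combine into a bound on all traps at once.

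\medskip\noindent\textbf{Theorem 1.} \emph{Suppose that, under each of $\pi_+$ and $\pi_-$, the function $f$ either has mean zero or vanishes with probability at least $1/10$. Then}
\begin{equation}
\pi(f^2)\le t_0\,\DD(f). \label{poincare}
\end{equation}
\emph{In particular, $-\mathcal L$ has at most one nonzero eigenvalue below $1/t_0$. Also $\pi(X\ne\emptyset,\Lambda)\to0$.}

\medskip\noindent\emph{Proof.} For a nonuniform $X$ with move $(D,g)$, let $G_X$ be the set of configurations with pattern $X$ and $|W\cap D|\le2e^{-b}|D|$. By (\ref{small}), $\pi(G_X|X)\ge1/2$. For $S\in G_X$ and any $D'\subset D$,
\[
U(S\triangle D')-U(S)\le U(X\triangle D')-U(X)+2H|W\cap D| .
\]
For large $b$, the last term is at most $\delta g/8$. Thus the move raises $U(S)$ by at most $(32-3\delta/8)\ell^2$, and $\pi(S)\le e^{-bg/2}\pi(S\triangle D)$.

By Lemma 2(b,c), the sum $\varepsilon=\sum_{\rm moves}e^{-bg/2}$ tends to zero for large fixed $b$. Since $S\mapsto S\triangle D$ is injective, $\pi(X\ne\emptyset,\Lambda)\le2\varepsilon$. Using $f(S)^2\le2f(S\triangle D)^2+2[f(S\triangle D)-f(S)]^2$ and (T4), we also get
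\begin{equation}
\sum_{X\ne\emptyset,\Lambda}\pi(f^21_{G_X})\le2\varepsilon\,\pi(f^2)+4Ne^{C\ell^2}e^{(32-3\delta/8)b\ell^2}\DD(f). \label{flow}
\end{equation}

For any event $G$ with $\pi(G|X)\ge1/10$, comparing $f$ on $G$ with its conditional mean gives
\[
\pi(f^2|X)\le20\,\pi(f^21_G|X)+21\,\Var(f|X).
\]
We use this with $G=G_X$ for nonuniform patterns. For the two uniform patterns, the hypothesis gives $\pi(f^2|X)\le21\Var(f|X)$. Sum over $X$, and apply (\ref{fibre}) and (\ref{flow}). Since $t_0=e^{(32-\delta/4)b\ell^2}$, Eq.~(\ref{poincare}) follows for large $b$.

Finally, any three-dimensional space of functions contains a nonzero $f$ with mean zero under both $\pi_\pm$. The min--max principle gives the eigenvalue statement. $\square$

\medskip
The pure phases live much longer than $t_0$.

\medskip\noindent\textbf{Lemma 3.} \emph{Starting from $\pi_-$, the probability that $m\ge0$ at some time in $[0,t]$ is at most $(1+t)\eta^6/t_1$. The same holds for $\pi_+$ and $m\le0$.}

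\medskip\noindent\emph{Proof.} One flip affects at most eight contours before and eight after the flip. It therefore changes $|X|$ by at most $Cn_0^{3/2}=o(\ell^3)$. A path from $X=\emptyset$ to $m\ge0$ must then visit the set
\[
\mathcal B=\{|X|\le64\ell^3\}\cap\big(\{m\ge0\}\cup\{|X|\ge64\ell^3-Cn_0^{3/2}\}\big).
\]
For $|X|\le64\ell^3$, (T1) gives $H|X|\le\frac23|\partial X|$. Every family of small contours compatible with $X$ is also compatible with the empty pattern, and $|X\triangle W|\le|X|+|W|$. Hence
\[
\pi(X)/\pi(X=\emptyset)\le e^{-b|\partial X|/3}.
\]
By (T2), these ratios sum to at most $2$. Since $m\ge0$ forces $|W|\ge N/3$, the first part of $\mathcal B$ has relative weight at most $2e^{-N/(4\sqrt{n_0})}$. On the second part $|\partial X|\ge(96-o(1))\ell^2$, so its relative weight is at most $e^{-32b\ell^2+C\ell^2}$.

The stationary process visits $\mathcal B$ during $[0,t]$ with probability at most $(1+Nt)\pi(\mathcal B)$. Dividing by $\pi(X=\emptyset)$ proves the claim, since $\eta^6/t_1=e^{-(32-\delta/32)b\ell^2}$. For $\pi_+$, repeat the argument with $X^c$ in place of $X$. $\square$

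\section{Relative variance of the equilibration time and self-divergence}

With a bar denoting the average over runs, the relative variance is $R=\overline{\teq^2}/\overline{\teq}^{\,2}-1$. It turns out to depend on the initial state only through
\begin{equation}
p=\PP\big(m(t_1)<0\big),
\end{equation}
the probability of falling into the minus phase.

\medskip\noindent\textbf{Theorem 2.} \emph{There is a lifetime $\tau_*\ge t_1\eta^{-5}$, depending only on $L$, $H$, $T$ and $K$, such that, uniformly over all initial distributions,}
\begin{gather}
\PP(\teq>t)=p\,e^{-t/\tau_*}+O(\eta^2)\qquad(t\ge t_1), \label{law}\\
\overline{\teq^k}=k!\,\tau_*^k\,[p+O(\eta^2)]\qquad(k=1,2). \label{moments}
\end{gather}
\emph{Whenever $p\ge\eta$,}
\begin{equation}
R=\frac2p\,[1+O(\eta)]-1 . \label{R}
\end{equation}

\noindent\emph{Proof.} Let $Z_\pm$ be the set of configurations from which $m$ keeps the strict sign $\pm$ throughout $[0,t_1]$ with probability at least $1-\eta^5$. Lemma 3 and Markov's inequality give $\pi_\pm(Z_\pm)\ge1-2\eta$.

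By (\ref{small}) and Theorem 1, $\pi(1-|m|)\le2e^{-b}+o(1)$, so $\mu-\sigma>0$. Cantelli's inequality gives $\pi(|m|>\mu-\sigma)\ge1/2$. Because $H\ge0$, it follows that $\pi(m>\mu-\sigma)\ge1/4$. Patterns other than $\Lambda$ contribute $o(1)$ to this probability, by Theorem 1 and (\ref{small}). Thus the set
\[
A=Z_+\cap\{m>\mu-\sigma\}
\]
has $\pi_+(A)\ge1/10$. Let $\theta$ be its hitting time.

Apply (\ref{poincare}) to functions vanishing on $A\cup Z_-$. The process killed on this set has all its eigenvalues at least $1/t_0$. Now apply it to functions vanishing on $A$ with $\pi_-(f)=0$. The process killed on $A$ has all its eigenvalues at least $1/t_0$, except the lowest, which we call $1/\tau_*$.

In a spectral expansion of the survival probability from $S$, the eigenvalues at least $1/t_0$ contribute at most $\pi(S)^{-1/2}e^{-t/t_0}\le e^{CbN-t/t_0}$. Since $t_1/t_0=1/\eta\gg N$, for $t\ge t_1/2$ we obtain
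\begin{gather}
\PP_S(A\cup Z_-\text{ is not hit by time }t)\le e^{-t/2t_0}, \label{hit}\\
|\PP_S(\theta>t)-\psi(S)e^{-t/\tau_*}|\le e^{-t/2t_0}, \label{spectral}
\end{gather}
where $\psi$ does not depend on $t$.

Average (\ref{spectral}) over $\pi_-$. By Lemma 3, the survival probability is $1-o(1)$ both at $t=t_1$ and at $t=t_1\eta^{-5}$. Hence $\tau_*\ge t_1\eta^{-5}$.

Take any initial distribution. Outside an event of probability $O(\eta^5)$, the process hits $A\cup Z_-$ by time $t_1$ and then keeps its sign until $t_1$. If it hits $A$ first, then $\theta\le t_1$ and $m(t_1)>0$. If it hits $Z_-$ first, then $\theta>t_1$ and $m(t_1)<0$. Thus $\PP(\theta>t_1)=p+O(\eta^5)$, and the initial average of $\psi$ is $p+O(\eta^5)$. Integrating (\ref{spectral}) proves (\ref{law}) and (\ref{moments}) with $\theta$ in place of $\teq$. It also gives $\|\theta\|_4\le C\tau_*$ from every initial state.

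It remains to compare the two times. With probability at least $1-\eta^5$, $m$ stays positive throughout $[\theta,\theta+t_1]$, and then $\teq\le\theta$. Restarting at $\theta+t_1$ after each failure shows that $\|\teq\|_4\le C\tau_*$ as well.

Conversely, suppose that $\teq<\theta-t_1$. Then the process avoids $A\cup Z_-$ on some interval $[jt_1/2,(j+1)t_1/2]$ with $j$ an integer and $jt_1/2<\theta$. By (\ref{hit}), this has probability at most $(1+2\EE\theta/t_1)e^{-1/(4\eta)}$. Any configuration can be reached in unit time with probability at least $e^{-CbN}$, so $\EE\theta\le e^{CbN}$. The bound is therefore below $\eta^5$.

We conclude that $\theta-t_1\le\teq\le\theta$ with probability at least $1-2\eta^5$. This transfers (\ref{law}) to $\teq$. The Cauchy--Schwarz inequality and the fourth-moment bounds transfer (\ref{moments}). Equation (\ref{R}) follows. $\square$

\medskip
Self-divergence thus requires $p$ to be small, but not too small. We next show that a vanishing field suppresses $p$ for \emph{random initial states}, that is, for independent fair spins. The argument adapts the sharp threshold method~\cite{KKL,FK}, which was applied to majority dynamics in Ref.~\cite{MNT}. The additional difficulty here is that downhill Metropolis rates do not depend on $H$.

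We use the following form of the influence inequality~\cite{GJN}. Consider an event of probability $P\in(0,1)$ in a finite product of copies of any probability space. Let $I_e$ be the probability that, given all coordinates except $e$, the event has conditional probability strictly between $0$ and $1$. Then, with a universal $c>0$,
\begin{equation}
\sum_eI_e\ge cP(1-P)\ln(1/\max_eI_e). \label{kkl}
\end{equation}

\medskip\noindent\textbf{Theorem 3.} \emph{For every $T>0$ there is $c>0$ such that, from random initial states,}
\begin{equation}
\PP\big(m(t)<0\big)\le N^{-cH}\qquad\text{\emph{for all }}t\ge1,\ 0\le H\le1 . \label{sharp}
\end{equation}

\noindent\emph{Proof.} In this proof, constants may depend on $T$. Let $\nu_s$ be the distribution at time $s$. We first show that
\begin{equation}
\nu_s(S^x)\ge c\,\nu_s(S)\qquad\text{for all }s,S,x. \label{finite}
\end{equation}
If $s\ge1$, fix the configuration at time $s-1$ and consider trajectories on $[s-1,s]$. If $s<1$, consider trajectories on $[0,s]$, whose starting points all have equal weight. With respect to Lebesgue measure on the flip times, a trajectory has density equal to the product of its flip rates times $\exp(-\int\sum_yc_y)$.

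Let $k_y$ count the flips at $y$, and let $\kappa$ be the sum of $k_y$ over the neighbors of $x$. All rates lie in $[a,1]$, where $a=e^{-7b}$. The factors involving the history of $x$ have product at most $1$. Their product is at least $e^{-7}a^{1+\kappa}$ if $k_x\le1$. For either final value of $s_x$, the histories of $x$ with $k$ flips have measure at most $1/k!$, and those with $k\le1$ have measure at least $1$.

Now condition the trajectory to end at $S$. Given all other histories, the mean of $a^{-12k_x}$ is then at most $Ca^{-\kappa}$. The quantity $M=\max_y\EE a^{-12k_y}$ is finite, and H\"older's inequality gives $\EE a^{-\kappa}\le M^{1/2}$. So $M\le CM^{1/2}$, and $\EE\kappa$ is bounded. The total weight of trajectories ending at $S^x$, divided by that of trajectories ending at $S$, is at least $e^{-8}\EE a^{1+\kappa}$. Jensen's inequality proves (\ref{finite}).

Next construct the dynamics from Poisson marks of rate $2$ at each site. Each mark carries a fair sign and a uniform variable. It sets the spin to that sign if the uniform variable is below the rate of flipping to that sign. This construction preserves the order of configurations.

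Put $P=\PP(m(t)\ge0)$, and let $u_s(S)$ be the probability of this event given the configuration $S$ at time $s$. Then $\nabla_xu_s(S):=u_s(S\cup\{x\})-u_s(S\setminus\{x\})\ge0$. Define
\[
J(s)=\sum_x\nu_s(\nabla_xu_s).
\]
For $0<H<1$, Duhamel's formula reads
\begin{equation}
\frac{dP}{dH}=b\int_0^t\sum_x\nu_s\big(c_x1_{\{s_x(\Sigma_x+H)>0\}}\nabla_xu_s\big)\,ds\ge c\int_0^tJ(s)\,ds . \label{russo}
\end{equation}
The inequality uses (\ref{finite}): the indicator equals one for exactly one value of $s_x$, and $\nabla_xu_s$ does not depend on $s_x$.

We also have $\frac{d}{ds}\nu_s(\nabla_xu_s)=\nu_s(\mathcal L\nabla_xu_s-\nabla_x\mathcal Lu_s)$. Only flips at $x$ and its neighbors survive in this commutator. Each surviving term is bounded by gradients $\nabla_yu_s$ at these sites, evaluated at most one flip away from $S$. So (\ref{finite}) gives $|J'|\le CJ$.

Divide $[0,t]$ into equal intervals of length between $1/2$ and $1$, with left ends $w_j$. Let the cell $(x,j)$ consist of the marks at $x$ in interval $j$, together with a fair spin. That spin is the initial spin if $w_j=0$, and is unused otherwise. The cells are independent and identically distributed.

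Suppose that the other cells do not determine the event. By monotonicity, the event then holds when $s_x$ is frozen up during interval $j$, and fails when it is frozen down. Independently of this, the cell contains no marks with probability at least $e^{-2}$. In that case freezing $s_x$ is the same as setting it at time $w_j$. Hence $I_{x,j}\le e^2\nu_{w_j}(\nabla_xu_{w_j})$. Summing, and using $|J'|\le CJ$ and (\ref{russo}), we get
\[
I:=\sum_{x,j}I_{x,j}\le C\,\frac{dP}{dH}.
\]
By translation invariance, $\max I_{x,j}\le I/N$. Either $I\ge\sqrt N$, or (\ref{kkl}) applies with a logarithm of at least $\frac12\ln N$. In both cases $dP/dH\ge cP(1-P)\ln N$. By symmetry $P\ge1/2$ at $H=0$, and integration gives (\ref{sharp}). $\square$

\medskip
We can now state the main result.

\medskip\noindent\textbf{Theorem 4 (self-divergence).} \emph{Fix $T<T_0$ and start from random initial states.}

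(i) \emph{At $H=0^+$, $R\to3$ as $L\to\infty$.}

(ii) \emph{Let $R_L$ be any sequence with $\inf R_L>3$ and $\ln R_L=o(\sqrt{\ln L})$. For large $L$ there are fields $H_L$ such that}
\begin{equation}
0<H_L\le C(T)\,\frac{\ln R_L}{\ln L},\qquad \frac{R(L,H_L)}{R_L}\to1 .
\end{equation}

\emph{In both cases $\overline{\teq}$ grows faster than any power of $L$.}

\medskip\noindent\emph{Proof.} At $H=0$, the proof of Theorem 2 shows that $\PP(m(t_1)=0)=O(\eta^5)$. Symmetry gives $p=\frac12+O(\eta^5)$, and (\ref{R}) proves (i).

For (ii), put $q=2/(R_L+1)$ and $h=\ln(1/q)/(c\ln N)$, with $c$ from Theorem 3. All fields in $[0,h]$ satisfy (\ref{range}). The time $t_1$ is continuous in $H$, and therefore so is $p$. By (i) and Theorem 3, $p(0)>q\ge p(h)$. Hence $p(H_L)=q$ for some $H_L\in(0,h]$. Since $q\ge1/N\ge\eta$, Eq.~(\ref{R}) applies.

In both cases $\overline{\teq}\sim p\tau_*\ge t_1$, and $\ln t_1\gg\ln L$. $\square$

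\medskip
For example, $R_L=\exp[\sqrt{\ln L}/\ln\ln L]$ is allowed. The maximum of $R$ over a field window that shrinks onto the transition line therefore diverges.

Much faster divergence occurs if the initial density is tuned instead of the field. Take independent spins, each up with probability $\rho$. Then $p$ is continuous in $\rho$. By monotonicity and Lemma 3, $p\ge1-2\eta^6$ at $\rho=0$ and $p\le2\eta^6$ at $\rho=1$. So at \emph{every} field in the range (\ref{range}), some density gives $p=\eta$ and $R\sim2/\eta$. At $H=1/L$ this is exponentially large in $L^2$.

\section{Summary and discussion}

Near the first-order line, the low-temperature 3D kinetic Ising model has a single slow mode. From any initial state it commits to one of the two phases long before the minus phase can decay. The equilibration time is then either comparatively short or exponentially distributed with mean $\tau_*$, and its relative variance is $2/p-1$. For random initial states this tends to $3$ at $H=0^+$ and diverges along fields that approach the line.

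These results go beyond the finite-size evidence of Ref.~\cite{Guo}. They prove that self-divergence occurs in the large-size limit, give the limiting distribution, and identify the cause. In the regime treated here, the cause is rare ordering against the field.

The results also limit the depth of the well at $m=0$. At $H=0$, Eq.~(\ref{hit}) holds by symmetry with $\{|m|>\mu-\sigma\}$ as the target. With overwhelming probability, $|m|$ therefore reaches its equilibrium window within $\exp[64L^2/(K^2T)]$ sweeps from any state. Since $K$ can be taken large as $T\to0$, that well is negligible compared with the interfacial barrier between the phases.

Three limits should be stated. First, $T_0$ has not been optimized and lies far below the simulated temperatures; only Theorem 3 holds at all temperatures. Second, the time (\ref{teq}) distinguishes the two phases and discards transient entries, whereas Ref.~\cite{Li} uses the first entry of $|m|$ at zero field. We neither prove nor disprove that the relative variance of that time diverges. Deciding this appears to require the probability that coarsening ends in a slab. Third, the fields $H_L$ are obtained by continuity and are bounded only from above. In particular, we do not show that $H_LL^3\to\infty$. Equation (\ref{R}) reduces their location to the study of the single function $p(H)$.

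\end{document}
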